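# When the screening effect holds: a necessary and sufficient condition, and a resolution of Stein's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein (2011) proved an asymptotic screening effect for two classes of nondifferentiable processes, in dimensions one and two, with finitely many distant observations. He conjectured a general result. We give a necessary and sufficient condition for nearby observations to screen out the entire exterior of every ball. It applies in every dimension, at every smoothness and to arbitrary shrinking designs, under a growth condition on the spectral density that we show is sharp. For a bounded number of observations, we characterize screening under Stein's spectral hypothesis alone. We disprove the conjecture in two independent ways and prove a corrected version.

## 1. Setting and previous results

Let $Z$ be a real, mean-zero, stationary process on $\mathbb R^d$ with covariance $K$ and spectral density $f$. Let $\operatorname{mse}(S)$ be the mean squared error of the best linear predictor of $Z(0)$ from $\{Z(x):x\in S\}$. Write $B_r=\{|x|<r\}$. Unlabelled limits are as $\varepsilon\downarrow0$.

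A *design* is a family of nonempty, possibly infinite sets $N_\varepsilon\subset B_{\delta_\varepsilon}$ with $\delta_\varepsilon\to0$ and $\operatorname{mse}(N_\varepsilon)>0$. It is *bounded* if $|N_\varepsilon|\le n$ for some fixed $n$. Put
$$R_\varepsilon(F)=\operatorname{mse}(N_\varepsilon\cup F)/\operatorname{mse}(N_\varepsilon).$$
*Full screening* means that $R_\varepsilon(B_r^c)\to1$ for every $r>0$.

Stein [1] takes $N_\varepsilon=\varepsilon X$, where $X=\{x_1,\dots,x_n\}\subset\mathbb R^d\setminus\{0\}$, and assumes
$$\lim_{|\omega|\to\infty}\ \sup_{|\nu|\le L}\Big|\frac{f(\omega+\nu)}{f(\omega)}-1\Big|=0\quad\text{for every }L.\tag{S}$$
For finite $Y$ and $y_0\ne0$, he proves $R_\varepsilon(y_0+\varepsilon Y)\to1$ in two cases:

- $d=1$ and $f\asymp(1+|\omega|)^{-\alpha-1}$ with $0<\alpha<2$ (his Theorem 1);
- $d=2$, $n=1$, $Y=\{0,y_1\}$, and $Z$ is not mean square differentiable in any direction (his Theorem 2).

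His Conjecture 1 asserts that full screening follows from (S) together with:

**(A)** For each $j$, all mean square derivatives of $Z$ at $0$ in the direction $x_j$ can be predicted from $Z(N_\varepsilon)$ with mean squared error tending to zero.

Among related work, Stein [3] gives results on the failure of screening, Bao, Ye and Yang [4] study isotropic models, and Porcu et al. [5] study (S) and screening for compactly supported covariances. Stein [2] treats infinite lattices, and Schäfer, Sullivan and Owhadi [6] prove exponential screening for Green's functions of elliptic operators. The last two concern a different regime, with no gap between near and far sites, and I do not claim to subsume them.

This account is from memory, since I could not search the literature. I know of no earlier resolution of the conjecture and no earlier necessary and sufficient condition for full screening.

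## 2. New results

Write $\|v\|_g^2=\int|v|^2g$. Let $H$ be complex $L^2(f)$, with norm $\|\cdot\|$. We identify $Z(x)$ with $e_x(\omega)=e^{i\omega\cdot x}$. Let $\mathcal E(S)$ be the span of $\{e_x:x\in S\}$ and $H(S)$ its closure. Put $\tau_\nu v=v(\cdot+\nu)$. Let $\Pi_k$ be the polynomials of degree at most $k$, and $T_kv$ the Taylor polynomial of $v$ of degree $k$ at $0$.

Let $u_\varepsilon\in H$ be the prediction error based on $N_\varepsilon$, normalized to have norm one. Then
$$R_\varepsilon(F)=\operatorname{dist}(u_\varepsilon,H(N_\varepsilon\cup F))^2=1-\sup_{v\in\mathcal E(N_\varepsilon\cup F),\ \|v\|\le1}|\langle v,u_\varepsilon\rangle|^2.\tag{1}$$
Let $\mu_\varepsilon$ be the probability measure with density $\rho_\varepsilon=|u_\varepsilon|^2f$. Stein identified the importance of the condition
$$\mu_\varepsilon(B_L)\to0\quad\text{for every }L,\tag{L}$$
and suspected that it is equivalent to (A).

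Our growth condition is the following.

**(M)** The function $1/f$ is locally integrable. There are $r_0$ and a nondecreasing concave $\sigma:[0,\infty)\to[0,\infty)$ with $\int_1^\infty\sigma(t)t^{-2}dt<\infty$ such that
$$0<f(\omega')\le e^{\sigma(|\omega'-\omega|)}f(\omega)\qquad(|\omega|,|\omega'|\ge r_0).$$

Since $\sigma(0)>0$ is allowed, (M) requires neither continuity nor (S). The inequality $1+|\omega+\nu|^2\le2(1+|\nu|^2)(1+|\omega|^2)$ shows that (M) holds, with $\sigma(t)=O(\log t)$, for every $f\asymp(1+|\omega|)^{-\gamma}$ and for all of Stein's doubly Matérn space–time models.

**Theorem 1 (characterization).** Assume (M). For any design, the following are equivalent.

- (a) Full screening holds.
- (b) $\|\tau_\nu\rho_\varepsilon-\rho_\varepsilon\|_{L^1}\to0$ for every $\nu$.
- (c) For every $\nu$, $f(\omega+\nu)/f(\omega)\to1$ in $\mu_\varepsilon$-probability.

Each implies (L). If (S) also holds, each is equivalent to (L). The implications (a)⇒(b)⇒(L) need no assumption on $f$.

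**Theorem 2 (Stein's hypothesis alone).** Assume (S), and let the design be bounded. If (L) holds, then for all $r>0$ and $\ell\in\mathbb N$,
$$\inf\{R_\varepsilon(F):F\subset B_r^c,\ |F|\le\ell\}\to1.$$
If (L) fails, then $\liminf R_\varepsilon(\{y\})<1$ for some $y\ne0$.

We next give ways to check (L). Let $\mathcal D$ be the space of polynomials in $H$. These represent all mean square derivatives of $Z$ at $0$, including mixed ones. Call $q\in H$ *predictable* if $\operatorname{dist}(q,H(N_\varepsilon))\to0$. Consider the conditions:

**(A\*)** Every element of $\mathcal D$ is predictable.

**(G$_k$)** Every polynomial in $\Pi_k$ that vanishes on $X$ vanishes at $0$.

For finite $Y$, let $Q(Y)$ be the span of the lowest-degree homogeneous parts of the elements of $T_k\mathcal E(Y)$. This is a truncation of the least space of de Boor and Ron [7].

**Theorem 3 (conditions on the design).**

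1. Suppose the design is bounded, or (M) holds with $\sigma(t)=O(\log t)$. Then (A\*) implies (L). Under (S) or (M), (A\*) is automatic if $Z$ is not differentiable in any direction.
2. If $N_\varepsilon=\varepsilon X$ and $\mathcal D=\Pi_k$, then (A) ⇒ (L) ⇔ (G$_k$).
3. In the setting of part 2, suppose (G$_k$) fails. Then $Q(X\cup\{0\})\ominus Q(X)$ is spanned by one unit vector $q$. Fix $F\subset B_r^c$. If (M) holds, or if (S) holds and $F$ is finite, then
$$R_\varepsilon(F)\to\operatorname{dist}(q,Q(X)+H(F))^2.$$

These theorems have three immediate consequences.

- Both of Stein's theorems hold for every $d$, all finite $X$ and $Y$, and every process that satisfies (S) and is not differentiable in any direction.
- **The corrected conjecture holds:** for $N_\varepsilon=\varepsilon X$, conditions (S), (M) and (A\*) imply full screening.
- If $f$ is comparable at infinity to a radial function, as it always is when $d=1$, then (S), (M) and Stein's own (A) suffice.

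For the last point, a polynomial of degree $l$ has mean square $\asymp t^{2l}$ on spheres of large radius $t$. So $\mathcal D$ is either some $\Pi_k$ or the space of all polynomials. In the latter case (A) is impossible, because $n$ observations cannot make $n+1$ linearly independent vectors predictable.

For power-law spectra the characterization is explicit.

**Corollary 4.** Let $f\asymp(1+|\omega|)^{-2s-d}$ with $s>0$ not an integer, and let $N_\varepsilon=\varepsilon X$. Full screening holds if and only if (G$_{\lfloor s\rfloor}$) holds and
$$\lim_{L\to\infty}L^{-d}\int_{B_L}\Big|\frac{f(\omega+\nu)}{f(\omega)}-1\Big|\,d\omega=0\quad\text{for every }\nu.\tag{C}$$

Stein's Theorem 1 concerns $d=1$ and $s<1$, where (G$_0$) is automatic. Even there, the corollary replaces his finite cluster by all of $B_r^c$ and replaces (S) by the exact condition. Condition (C) is strictly weaker than (S), since it survives doubling $f$ on an unbounded set of density zero.

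**Theorem 5 (the original conjecture is false, and (M) is sharp).**

1. The doubly Matérn density $f=\{(1+\omega_1^2)^3+(1+\omega_2^2)^2\}^{-4/3}$ and the set $X=\{(1,0),(0,1),(1,1),(2,1)\}$ satisfy (S), (M) and (A). Yet $\limsup R_\varepsilon(\{y\})<1$ for some $y\ne0$.
2. Let $\sigma\ge0$ be any nondecreasing concave function with $\int_1^\infty\sigma(t)t^{-2}dt=\infty$. There is a continuous spectral density $f\ge(1+\omega^2)^{-1}$ on $\mathbb R$ that satisfies (S) and
$$f(\omega+\nu)\le2(1+\nu^2)e^{\sigma(|\nu|)}f(\omega),\tag{2}$$
and for which $N_\varepsilon=\{\varepsilon\}$ gives $\liminf R_\varepsilon(B_r^c)=0$ for every $r$. This process is not differentiable, so (A) and (A\*) hold.

## 3. Preliminaries

When (M) is assumed, let $m=f$ outside $B_{r_0}$ and $m=1$ inside. Concavity makes $\sigma$ subadditive. After adding $\log(1+t)$ and a constant to $\sigma$, we may assume that $\sigma$ is strictly increasing, that $\sigma(t)\ge\log(1+t)$, and that
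$$m(\omega+\nu)\le e^{\sigma(|\nu|)}m(\omega)\quad\text{for all }\omega,\nu.\tag{3}$$
Thus $\tau_\nu$ has norm at most $e^{\sigma(|\nu|)/2}$ on both $L^2(m)$ and $L^2(1/m)$. Also $\sigma(t)/t\le\int_t^\infty\sigma(s)s^{-2}ds\to0$ as $t\to\infty$.

The first lemma is the classical cutoff construction of Ingham [8]. The use of such cutoffs in weighted Fourier spaces goes back to Beurling, Hörmander and Björck; see [9]. Put $c_d=3\sqrt d$.

**Lemma 1.** Assume (M). There is an entire function $\kappa$, real and even on $\mathbb R^d$, such that $\kappa_h(\zeta)=h^d\kappa(h\zeta)$ satisfies, for all $0<h\le1$ and $\lambda>0$,
$$|\kappa_h(t+is)|\le C_{h,\lambda}\,e^{c_dh|s|-\lambda\sigma(|t|)},\tag{4}$$
$$\int\kappa_h(t)e^{it\cdot x}dt=\begin{cases}1,&|x|\le h,\\0,&|x|\ge c_dh.\end{cases}\tag{5}$$

*Proof.* For $\lambda\in\mathbb N$ and large integers $j$, define $t_{\lambda j}\ge1$ by $\lambda\sigma(t_{\lambda j})=j$. Then $\sum_j1/t_{\lambda j}\le\lambda\int_1^\infty\sigma(t)t^{-2}dt<\infty$. Put $a_{\lambda j}=e/t_{\lambda j}$. For each $\lambda$, discard finitely many $j$ so that $\sum_ja_{\lambda j}\le2^{-\lambda}$. Define
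$$\varphi(z)=\frac{\sin2z}{\pi z}\prod_{\lambda,j}\frac{\sin a_{\lambda j}z}{a_{\lambda j}z}.$$
We have $|\sin z/z|\le e^{|\operatorname{Im}z|}\min(1,1/|z|)$, and at least $\lambda\sigma(|z|)-C_\lambda$ factors have $a_{\lambda j}|z|\ge e$. Hence $|\varphi(z)|\le C'_\lambda e^{3|\operatorname{Im}z|-\lambda\sigma(|z|)}$.

The Fourier transform of $\varphi$ is the convolution of $1_{[-2,2]}$ with a probability density on $[-1,1]$. So $\kappa(\zeta)=\prod_i\varphi(\zeta_i)$ satisfies (5). Subadditivity and the inequality $\sigma(ht)\ge h\sigma(t)$ give (4). ∎

**Lemma 2.** Assume (M). The elements of $H(B_1)$ are entire functions, its unit ball is a normal family on $\mathbb C^d$, and $\|\cdot\|\asymp\|\cdot\|_m$ on it. For $h\le1$, $v\in H(B_h)$ and $\zeta\in\mathbb C^d$,
$$\tau_\zeta v=\int\kappa_h(t-\zeta)\,\tau_tv\,dt,\qquad\|\tau_\zeta v\|_m\le C_he^{2c_dh|\zeta|}\|v\|_m.\tag{6}$$

*Proof.* First let $v\in\mathcal E(B_h)$. The identity follows from (5) for real $\zeta$, and then for all $\zeta$ by analytic continuation. The inequality follows from Minkowski's inequality, (3), (4) and $\sigma(t)=o(t)$.

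For $v\in\mathcal E(B_1)$ the identity also gives $|v(\zeta)|\le\|\kappa(\cdot-\zeta)\|_{1/m}\|v\|_m$, and the first factor is locally bounded in $\zeta$. This proves normality for the $m$-norm. Since $f$ is integrable, it also gives $\|v\|\le C\|v\|_m$.

Suppose the reverse inequality fails, so that $\|v_j\|_m=1$ and $\|v_j\|\to0$ for some $v_j\in\mathcal E(B_1)$. A subsequence converges locally uniformly to an entire function. This function vanishes on $\mathbb R^d\setminus B_{r_0}$, hence everywhere. Then $\|v_j\|_m\to0$ along the subsequence, a contradiction. All the assertions now pass to closures. ∎

The next lemma needs no assumption on $f$. Let $\mathcal A_\delta$ be the set of linear combinations of at most $n+1$ functions $e_x$ with $|x|\le\delta$. Fix a norm $|\cdot|$ on $\Pi_n$.

**Lemma 3.** For $\delta\le1$ and $a\in\mathcal A_\delta$,
$$\sup_{\zeta\in\mathbb C^d,\,|\zeta|\le L}|a(\zeta)-T_na(\zeta)|\le C_L\delta\,|T_na|.\tag{7}$$
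If $g\ge0$ and $0<\int g<\infty$, then $|T_na|\le C_g\|a\|_g$ for all $a\in\mathcal A_\delta$, once $\delta$ is small enough.

*Proof.* For a unit vector $\theta\in\mathbb C^d$, the function $y(z)=a(z\theta)$ solves a monic constant-coefficient differential equation of order $n+1$ whose characteristic roots have modulus at most $\delta$. So $\mathbf y=(y,\dots,y^{(n)})$ satisfies $\mathbf y(z)=e^{z(J+O(\delta))}\mathbf y(0)$, where $J$ is the nilpotent shift matrix. The first coordinate of $e^{zJ}\mathbf y(0)$ is $T_na(z\theta)$, and $|\mathbf y(0)|\le C|T_na|$. This proves (7).

For the last claim, we may truncate $g$ to have bounded support. Then $\|\cdot\|_g$ is a norm on $\Pi_n$, so $c|T_na|\le\|a\|_g+C\delta|T_na|$. ∎

**Limits of the error.** Suppose that (M) holds or that the design is bounded. By Lemma 2 or Lemma 3, every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ converges locally uniformly on $\mathbb C^d$. Call such a limit $p$ an *error limit*. By Fatou's lemma $p\in H$, and the convergence is also weak in $H$. For bounded designs, $p$ is a polynomial.

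A nonzero entire function is nonzero almost everywhere on $\mathbb R^d$. Therefore
$$\text{(L)}\iff\text{every error limit is }0\iff u_\varepsilon\to0\text{ locally uniformly}.\tag{8}$$

## 4. Proof of Theorem 1

We often drop the subscript $\varepsilon$.

### (a) ⇒ (b), for any $f$

Let $w$ be the component of $u$ orthogonal to $H(N_\varepsilon\cup B_r^c)$, and put $g=w\bar uf$. By Cauchy–Schwarz,
$$\|g\|_{L^1}\le1,\qquad\|\rho-g\|_{L^1}\le\|u-w\|=\sqrt{1-R_\varepsilon(B_r^c)}.$$
If $|x|\ge r+\delta_\varepsilon$, then $ue_x\in H(B_r^c)$, so $\int g\,\overline{e_x}=\langle w,ue_x\rangle=0$. Thus the Fourier transform of $g$ is supported in the closed ball of radius $r+\delta_\varepsilon$. Bernstein's inequality in $L^1$ gives $\|\tau_\nu g-g\|_{L^1}\le C_d(r+\delta_\varepsilon)|\nu|$. Hence
$$\|\tau_\nu\rho-\rho\|_{L^1}\le2\sqrt{1-R_\varepsilon(B_r^c)}+C_d(r+\delta_\varepsilon)|\nu|.$$
Let $\varepsilon\to0$ and then $r\to0$.

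### Each of (b) and (c) implies (L)

Under (b), any $J$ fixed disjoint translates of $B_L$ have asymptotically the same mass as $B_L$. So $\limsup\mu_\varepsilon(B_L)\le1/J$ for every $J$.

Under (c), suppose $p\ne0$ is an error limit. Fatou's lemma shows that $\tau_\nu f=f$ almost everywhere with respect to $|p|^2f\,d\omega$, hence Lebesgue almost everywhere. For $\nu\ne0$ this contradicts integrability.

Conversely, (S) and (L) plainly imply (c). It remains to prove (b)⇒(c)⇒(a), and in doing so we may use (L). By (8), $\tilde\rho=|u|^2m$ satisfies $\|\tilde\rho-\rho\|_{L^1}\to0$. In particular $\|u\|_m\to1$. Let $\mathbb P$ be the probability measure with density $\tilde\rho/\|u\|_m^2$. Given (L), condition (c) is equivalent to
$$m(\omega+\nu)/m(\omega)\to1\quad\text{in }\mathbb P\text{-probability, for every }\nu.\tag{9}$$

### (b) ⇒ (c)

We show that $u$ has no complex zeros near a typical frequency, and deduce that $|u|$ is nearly constant there.

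Fix $\nu\ne0$. Draw $\omega$ from $\mathbb P$ and define the random entire function
$$U(z)=u(\omega+z\nu)/u(\omega),\qquad z\in\mathbb C.$$
Then $U(0)=1$ and $\mathbb E|U(z)|^2=\|\tau_{z\nu}u\|_m^2/\|u\|_m^2$. Let $\Lambda(L)$ be the mean of $\log^+|U|$ over the circle $|z|=L$.

Fix $\theta>0$, and apply (6) with $2c_dh|\nu|\le\theta$. Since $\mathbb E\log^+|U|\le\log(1+\mathbb E|U|)$, for all small $\varepsilon$ we obtain
$$\mathbb E\Lambda(L)\le C_\theta+\theta L\quad\text{for all }L>0.\tag{10}$$

Fix $L>1$. Let $A$ be the set of $\omega$ such that $u(\omega+z\nu)=0$ for some $|z|\le L$. The discs $|z-3Lj|\le L$, for $0\le j<J$, are disjoint and lie in $|z|\le3LJ$. By Jensen's formula, $U$ has at most $\Lambda(3eLJ)$ zeros in this larger disc. Therefore
$$\sum_{j=0}^{J-1}\mathbb P(\omega+3Lj\nu\in A)\le C_\theta+3e\theta LJ.$$
By (b), each summand is $\mathbb P(A)+o(1)$. Divide by $J$, and let $\varepsilon\to0$, $J\to\infty$ and $\theta\to0$, in that order. This gives $\mathbb P(A)\to0$.

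Off $A$, the function $\log|U|$ is harmonic on $|z|\le L$ and vanishes at $0$. Its mean absolute value on the boundary circle is therefore $2\Lambda(L)$. The Poisson kernel at $z=1$ differs from $1$ by at most $2/(L-1)$. Hence
$$\big|\log|U(1)|\big|\le4\Lambda(L)/(L-1)\quad\text{off }A.$$
By (10) and Markov's inequality, for each $t>0$,
$$\limsup\mathbb P\big(\big|\log|U(1)|\big|>t\big)\le\frac{4(C_\theta+\theta L)}{t(L-1)}.$$
Letting $L\to\infty$ and then $\theta\to0$ shows that $|U(1)|\to1$ in probability. Finally, (b) gives
$$|U(1)|^2\,\frac{m(\omega+\nu)}{m(\omega)}=\frac{\tilde\rho(\omega+\nu)}{\tilde\rho(\omega)}\to1\quad\text{in probability}.$$
This proves (9).

### (c) ⇒ (a)

*Step 1: $u$ is almost translation invariant.* For fixed $\nu$, the ratio in (9) is bounded, by (3). Hence $\|\tau_tu\|_m^2=\int|u|^2\tau_{-t}m\to1$ for each $t$. Also $\|\tau_tu\|_m\le Ce^{\sigma(|t|)/2}$. For fixed $h$, the identity in (6) and dominated convergence give
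$$\limsup\|\tau_\nu u-u\|_m\le\int|\kappa_h(t-\nu)-\kappa_h(t)|\,dt=\|\tau_{-h\nu}\kappa-\kappa\|_{L^1}.$$
Letting $h\to0$ yields $\|\tau_\nu u-u\|_m\to0$.

*Step 2: smoothing barely changes $um$.* Write
$$\tau_\nu(um)-um=(\tau_\nu u-u)\,\tau_\nu m+u\,(\tau_\nu m-m).$$
Both terms tend to zero in $L^2(1/m)$, the first by Step 1 and (3), and the second by (9) and (3). The norm of the left side is at most $Ce^{\sigma(|\nu|)/2}$. Since $\int\kappa_h=1$, Minkowski's inequality and dominated convergence give, for each fixed $h$,
$$\|um-\kappa_h*(um)\|_{1/m}\to0.\tag{11}$$

*Step 3: the same holds for $uf$.* We claim that
$$\|uf-\kappa_h*(uf)\|_{1/f}\to0.\tag{12}$$
Outside $B_{r_0}$ we have $f=m$, and the functions in (11) and (12) differ by $\kappa_h*(u(f-m))$. Its $L^2(1/m)$ norm is at most
$$\|u(f-m)\|_{L^1}\sup_{|t|\le r_0}\|\tau_t\kappa_h\|_{1/m},$$
which tends to zero by (8).

Inside $B_{r_0}$, we have $\int_{B_{r_0}}|uf|^2/f=\mu_\varepsilon(B_{r_0})\to0$. For every $L$,
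$$\|uf\|_{L^1}\le\{K(0)\mu_\varepsilon(B_L)\}^{1/2}+\Big(\int_{B_L^c}f\Big)^{1/2},$$
so $\|uf\|_{L^1}\to0$. Thus $\kappa_h*(uf)\to0$ uniformly. Since $1/f$ is integrable on $B_{r_0}$, (12) follows.

*Step 4: conclusion.* Given $r$, fix $h=\min(1,r/c_d)$, and let $\delta_\varepsilon\le h$. Take $v=a+b$ with $a\in\mathcal E(N_\varepsilon)$ and $b\in\mathcal E(B_r^c)$. By (5), $\kappa_h*v=a$, which is orthogonal to $u$. Since $\kappa_h$ is real and even, Fubini's theorem gives
$$\langle v,u\rangle=\int(v-\kappa_h*v)\,\bar uf=\int v\,\overline{\big(uf-\kappa_h*(uf)\big)}.$$
By (1), Cauchy–Schwarz and (12),
$$1-R_\varepsilon(B_r^c)\le\|uf-\kappa_h*(uf)\|_{1/f}^2\to0.\qquad∎$$

**A bound needed later.** Under (M) alone, with the same $h$,
$$\|a\|\le C\|a+b\|\qquad(a\in\mathcal E(B_h),\ b\in\mathcal E(B_r^c)).\tag{13}$$
To see this, put $v=a+b$ and write $a=\kappa_h*(v1_{B_{r_0}})+\kappa_h*(v1_{B_{r_0}^c})$. The first term is uniformly bounded by $C\|v\|$, because $1/f$ is locally integrable. The second has $m$-norm at most $C\|v\|$, by Minkowski's inequality. Since $m$ is integrable, Lemma 2 gives (13).

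## 5. Proof of Theorem 2

Let $\mathcal B$ be the set of linear combinations of at most $\ell$ functions $e_y$ with $|y|\ge r$. Both $\mathcal A_\delta$ and $\mathcal B$ are translation invariant.

**Lemma 4.** For each $\gamma>0$ there are $L,\delta>0$ such that, for every axis-parallel cube $I$ of side $L$,
$$\Big|\int_Ia\bar b\Big|\le\gamma\|a\|_{L^2(I)}\|b\|_{L^2(I)}\qquad(a\in\mathcal A_\delta,\ b\in\mathcal B).$$

*Proof.* Rescale $I$ to the open unit cube $I_1$. The frequencies $y_j$ of $b$ then satisfy $|y_j|\ge rL$. The formally self-adjoint operator
$$D=\prod_j\big(1+i|y_j|^{-2}\,y_j\cdot\nabla\big)$$
annihilates $b$. So for $\psi\in C_c^\infty(I_1)$ and $L\ge1$,
$$\Big|\int\psi\bar b\Big|=\Big|\int(\psi-D\psi)\bar b\Big|\le C_{\psi,r,\ell}\,L^{-1}\|b\|_{L^2(I_1)}.$$
Approximate an orthonormal basis of $\Pi_n\subset L^2(I_1)$ by such test functions. For $L$ large, this gives the asserted inequality with constant $\gamma/2$ for all $a\in\Pi_n$.

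Fix this $L$, and translate $I$ so that it is centered at $0$. Lemma 3 with $g=1_I$ gives $\|a-T_na\|_{L^2(I)}\le C_L\delta\|a\|_{L^2(I)}$ for $a\in\mathcal A_\delta$ and small $\delta$. Taking $\delta$ small enough finishes the proof. ∎

Tile $\mathbb R^d$ by cubes of side $L$. By (S), all but finitely many cubes $I$ admit a constant $f_I>0$ with $f_I\le f\le(1+\gamma)f_I$ on $I$. Let $\Omega$ be the union of these cubes, so that $\Omega^c$ is bounded. On each of them, Lemma 4 gives $|\int_Ia\bar bf|\le2\gamma\|a1_I\|\|b1_I\|$. Summing and using Cauchy–Schwarz,
$$\Big|\int_\Omega a\bar bf\Big|\le2\gamma\|a1_\Omega\|\,\|b1_\Omega\|\qquad(a\in\mathcal A_\delta,\ b\in\mathcal B).\tag{14}$$

First take $\gamma=1/4$. Then (14) gives $\|a+b\|^2\ge\frac34\|a1_\Omega\|^2$. Lemma 3 with $g=f1_\Omega$ gives $\|a1_{\Omega^c}\|\le C\|a1_\Omega\|$ for small $\delta$. So there are $C_0$ and $\delta_0>0$ with
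$$\|a\|\le C_0\|a+b\|\qquad(a\in\mathcal A_{\delta_0},\ b\in\mathcal B).\tag{15}$$

Now let $\gamma$ be arbitrary, with its own set $\Omega$, and let $\varepsilon$ be small. Suppose $v=a+b$ with $a\in\mathcal E(N_\varepsilon)$, $b\in\mathcal B$ and $\|v\|\le1$. Then $\|b\|\le1+C_0$. Applying (14) to $u_\varepsilon\in\mathcal A_{\delta_\varepsilon}$ gives
$$|\langle v,u_\varepsilon\rangle|=|\langle b,u_\varepsilon\rangle|\le(1+C_0)\big(2\gamma+\mu_\varepsilon(\Omega^c)^{1/2}\big).$$
Together with (L) and (1), this proves the first assertion.

If (L) fails, there is an error limit $p\ne0$. The function $y\mapsto\langle p,e_y\rangle$ is the Fourier transform of the nonzero integrable function $pf$, so it is nonzero at some $y\ne0$. Along the corresponding subsequence,
$$1-R_\varepsilon(\{y\})\ge\frac{|\langle u_\varepsilon,e_y\rangle|^2}{K(0)}\to\frac{|\langle p,e_y\rangle|^2}{K(0)}>0.\tag{16}$$
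This proves the second assertion. ∎

## 6. Proofs of Theorem 3 and Corollary 4

Since $u_\varepsilon\perp H(N_\varepsilon)$, every error limit is orthogonal to every predictable vector. In particular, *a predictable error limit is zero*. Constants are always predictable, by mean square continuity.

### Theorem 3, part 1

By (8), it suffices to show that each error limit $p$ is a polynomial. We already know this for bounded designs.

In the other case, $m\ge c(1+|\omega|)^{-C}$, so convergence in $L^2(m)$ implies convergence as tempered distributions. The weak limit $p$ lies in $H(B_h)$ for every $h>0$. By Lemma 2, its Fourier transform is therefore supported at $\{0\}$, and $p$ is a polynomial.

Under (S) or (M), we have $f(\omega-\nu)\le C_\nu f(\omega)$ for large $|\omega|$, so $\mathcal D$ is translation invariant. If $\mathcal D$ contains a nonconstant polynomial, repeated differencing produces an element of degree one. Its real or imaginary part gives a direction of mean square differentiability. If there is no such direction, then $\mathcal D=\Pi_0$ and (A\*) holds.

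### Theorem 3, parts 2 and 3

Every error limit $p$ lies in $\mathcal D=\Pi_k$, so $p=\lim T_ku_\varepsilon$ along its subsequence. Hence
$$p\in\operatorname{span}\{(x_j\cdot\omega)^l:1\le j\le n,\ 0\le l\le k\}.$$
Under (A) this space is predictable, so $p=0$. Thus (A) implies (L).

For closed subspaces of $H$, write $V_\varepsilon\to V$ if both of the following hold:

- each element of $V$ is a norm limit of elements of $V_\varepsilon$;
- each weak limit point of a bounded family $v_\varepsilon\in V_\varepsilon$ lies in $V$.

In that case the orthogonal projections satisfy $P_{V_\varepsilon}\to P_V$ strongly. This is clear on $V$, and for $w\perp V$ we have $\|P_{V_\varepsilon}w\|^2=\langle P_{V_\varepsilon}w,w\rangle\to0$.

**Claim.** For finite $Y$, we have $\mathcal E(\varepsilon Y)\to Q(Y)$ and $\dim Q(Y)=\dim T_k\mathcal E(Y)$.

Choose a basis $\{T_k\lambda_i\}$ of $T_k\mathcal E(Y)$, with $\lambda_i\in\mathcal E(Y)$, adapted to the filtration by order of vanishing at $0$. The lowest homogeneous parts $q_i$, of degrees $k_i\le k$, then form a basis of $Q(Y)$.

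The functions $\lambda_{i,\varepsilon}(\omega)=\varepsilon^{-k_i}\lambda_i(\varepsilon\omega)$ lie in $\mathcal E(\varepsilon Y)$. They converge pointwise to $q_i$, and by Taylor's theorem they are bounded by $C|\omega|^{k_i}$. So they converge in $H$, which is the first requirement.

For the second, let $v_\varepsilon\in\mathcal E(\varepsilon Y)$ be bounded and converge weakly to $p$ along a sequence. By Lemma 3, $p\in\mathcal D=\Pi_k$ and $T_kv_\varepsilon\to p$. Now $T_kv_\varepsilon$ lies in the span of the $T_k\lambda_{i,\varepsilon}$, and these converge to the independent vectors $q_i$. So $p\in Q(Y)$, and the claim is proved.

Put $X_0=X\cup\{0\}$. The projection onto the line through $u_\varepsilon$ is $P_{\mathcal E(\varepsilon X_0)}-P_{\mathcal E(\varepsilon X)}$. By the claim, it converges strongly to $P_{Q(X_0)}-P_{Q(X)}$, which has rank zero or one.

The rank is zero exactly when $1=\sum_jc_jT_ke_{x_j}$ for some coefficients $c_j$. Comparing Taylor coefficients, this says that $P(0)=\sum_jc_jP(x_j)$ for all $P\in\Pi_k$. By linear algebra, such $c_j$ exist exactly when (G$_k$) holds.

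So if (G$_k$) holds, then $u_\varepsilon\to0$ weakly, and (L) follows from (8). Otherwise $|\langle u_\varepsilon,q\rangle|\to1$. Then (L) fails, and $u_\varepsilon\to q$ in norm up to unimodular factors.

Finally, by (13) or (15), a bounded family in $\mathcal E(\varepsilon X)+H(F)$ has both components bounded. Hence $\mathcal E(\varepsilon X)+H(F)\to Q(X)+H(F)$, and (1) gives part 3. ∎

As a check, take $K(x)=e^{-|x|}(1+|x|)$ on $\mathbb R$ and $X=F=\{1\}$. Part 3 gives the limit $\operatorname{var}\{Z'(0)\mid Z(0),Z(1)\}=(e^2-5)/(e^2-4)$, which is the value computed in [1].

### Corollary 4

Here (M) holds and $\mathcal D=\Pi_k$ with $k=\lfloor s\rfloor$. Full screening implies (L), which is equivalent to (G$_k$). So we assume (L) and show that (c) is equivalent to (C).

Write $u_\varepsilon(\omega)=\varepsilon^{-s}\lambda_\varepsilon(\varepsilon\omega)$ with $\lambda_\varepsilon\in\mathcal E(X_0)$. Then
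$$1\asymp\int|\lambda_\varepsilon(\xi)|^2(\varepsilon+|\xi|)^{-2s-d}\,d\xi,$$
so $\lambda_\varepsilon$ is bounded in the finite-dimensional space $\mathcal E(X_0)$. By (8), $\|T_ku_\varepsilon\|\to0$. Hence, for Borel sets $A$,
$$\mu_\varepsilon(A)=\int_A|u_\varepsilon-T_ku_\varepsilon|^2f+o(1),\qquad\int_A|u_\varepsilon-T_ku_\varepsilon|^2f\asymp\int_{\varepsilon A}\psi_\varepsilon,$$
where
$$\psi_\varepsilon(\xi)=\frac{|(\lambda_\varepsilon-T_k\lambda_\varepsilon)(\xi)|^2}{(\varepsilon+|\xi|)^{2s+d}}\le C\,\frac{\min(|\xi|^{2k+2},|\xi|^{2k})}{|\xi|^{2s+d}}.$$
This majorant is integrable because $k<s<k+1$.

Every sequence $\varepsilon\to0$ therefore has a subsequence along which $\lambda_\varepsilon\to\lambda$ and $\psi_\varepsilon\to\psi=|\lambda-T_k\lambda|^2|\xi|^{-2s-d}$ in $L^1$. Taking $A=\mathbb R^d$ shows that $\psi\ne0$. By analyticity, $\psi>0$ almost everywhere.

It follows that $\mu_\varepsilon(A)\to0$ if and only if the Lebesgue measure of $\varepsilon A\cap B_L$ tends to zero for every $L$. That is, $A$ must have density zero. Apply this to the sets $A=\{|\tau_\nu f/f-1|>t\}$. Since $\tau_\nu f/f$ is bounded for each $\nu$, (c) is equivalent to (C). ∎

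## 7. Proof of Theorem 5

### Part 1: condition (A) misses mixed derivatives

Condition (M) was noted in Section 2. The polynomial $P=(1+\omega_1^2)^3+(1+\omega_2^2)^2$ satisfies $|\nabla P|\le CP^{5/6}$. So $\nabla\log f\to0$ at infinity, which gives (S).

Integrating over the shells $2^j\le\omega_1^6+\omega_2^4<2^{j+1}$ shows that $\omega_1^a\omega_2^b\in H$ exactly when
$$\frac{2a+1}6+\frac{2b+1}4<\frac43,\quad\text{that is,}\quad4a+6b<11.$$
The monomials in $H$ are thus $1,\omega_1,\omega_2,\omega_1^2$ and $\omega_1\omega_2$. So $Z$ has exactly two derivatives in the horizontal direction and exactly one in every other direction. All directional derivatives lie in $V=\operatorname{span}\{1,\omega_1,\omega_2,\omega_1^2\}$.

Put $\alpha=e^{i\varepsilon\omega_1}$ and $\beta=e^{i\varepsilon\omega_2}$. The space $\mathcal E(\varepsilon X)$ has the basis
$$\beta,\qquad\frac{\beta(\alpha-1)}{i\varepsilon},\qquad\frac{\alpha(\beta-1)}{i\varepsilon},\qquad\frac{\beta(\alpha-1)^2}{(i\varepsilon)^2}.$$
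By dominated convergence, these tend in $H$ to $1,\omega_1,\omega_2,\omega_1^2$. So (A) holds, and $P_{\mathcal E(\varepsilon X)}\to P_V$ in operator norm.

On the other hand, $(\alpha-1)(\beta-1)\in1+\mathcal E(\varepsilon X)$, and $\varepsilon^{-2}(\alpha-1)(\beta-1)\to-\omega_1\omega_2$ in $H$. By parity, $\omega_1\omega_2\perp V$. Therefore $u_\varepsilon\to-\omega_1\omega_2/\|\omega_1\omega_2\|$ in norm, and (16) applies along the whole family. ∎

This shows that (A) does not imply (L). The converse implication also fails. Take a Matérn model on $\mathbb R^2$ with $\mathcal D=\Pi_2$, and $X=\{(1,0),(2,0),(3,0),(0,1)\}$. Then (G$_2$) holds, so (L) holds. But (A) would make the five independent vectors $1,\omega_1,\omega_1^2,\omega_2,\omega_2^2$ predictable from four observations.

### Part 2: the integral condition in (M) is sharp

We use Krein's theorem [10]: if $g>0$ is integrable on $\mathbb R$ and $\int(1+t^2)^{-1}\log g(t)\,dt=-\infty$, then $\{e^{itx}:x\ge a\}$ spans a dense subspace of $L^2(g)$ for every $a$. We add spectral peaks of this kind at very high frequencies.

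**The peaks.** Put $\phi(t)=\min(t,\sigma(t))$. This function is nondecreasing, concave, subadditive and 1-Lipschitz. Since $\sigma(t)\le\sigma(1)t$ for $t\ge1$, we still have $\int_1^\infty\phi(t)t^{-2}dt=\infty$.

Let $g_0(t)=(1+t^2)^{-1}$. For $j\ge1$, let $g_j$ be the probability density proportional to
$$(1+t^2/j^2)^{-1}e^{-\phi(|t|)/j}.$$
Each $g_j$ with $j\ge0$ satisfies (2). For $j\ge1$, $\log g_j$ is $(2/j)$-Lipschitz, which implies $g_j\le1$. Also $g_j=o(g_0)$ at infinity.

By Krein's theorem and mollification, there are functions $v_j(t)=\int e^{itx}\chi_j(x)\,dx$, with $\chi_j\in C_c^\infty(j,\infty)$, such that $\|1-v_j\|_{g_j}^2<1/j$.

For numbers $\omega_j\ge4^j$ to be chosen, set
$$a_j=\omega_j^{-1/2},\qquad G_j=g_j(\cdot-\omega_j)+g_j(\cdot+\omega_j),\qquad f_j=g_0+\sum_{i=1}^ja_iG_i,\qquad f=\lim_jf_j.$$
Then $f$ is even, continuous and integrable. It satisfies $f\ge g_0$ and (2).

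For fixed $J$, we have $f_J\sim g_0$ at infinity, and $\log(f-f_J)$ is $(2/J)$-Lipschitz. So the upper limit of the expression in (S) is at most $e^{2L/J}-1$. Since $J$ is arbitrary, (S) holds.

**The choice of $\omega_j$.** Put $\varepsilon_j=\pi/\omega_j$ and
$$w_j=1-e_{\varepsilon_j}-2v_j(\cdot-\omega_j)-2v_j(\cdot+\omega_j).$$
For $j\ge r$ we have $w_j\in1+H(\{\varepsilon_j\}\cup B_r^c)$. Moreover
$$w_j(t\pm\omega_j)=1+e^{i\varepsilon_jt}-2v_j(t)-2v_j(t\pm2\omega_j).$$

Fix $\omega_1,\dots,\omega_{j-1}$, and let $\omega_j\to\infty$. By dominated convergence,
$$\|w_j\|_{G_j}^2\to8\|1-v_j\|_{g_j}^2<8/j,\qquad\|1-e_{\varepsilon_j}\|_{G_j}^2\to8.$$
We also have $f_{j-1}\le C_jg_0$ and $\|1-e_{\varepsilon_j}\|_{g_0}^2\le2\pi\varepsilon_j$. Since $v_j$ is a Schwartz function, $\|v_j(\cdot\pm\omega_j)\|_{g_0}^2=O(\omega_j^{-2})$. Therefore $\|w_j\|_{f_{j-1}}^2=O(\omega_j^{-1})=o(a_j)$.

We can thus choose $\omega_j$ inductively so large that
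$$\|w_j\|_{G_j}^2\le\frac8j,\qquad\|1-e_{\varepsilon_j}\|_{G_j}^2\ge2,\qquad\|w_j\|_{f_{j-1}}^2\le\frac{a_j}j,$$
and so that $2a_j\sup|w_i|^2\le2^{-j}a_i/i$ for all $i<j$.

**Failure of screening.** Adding the contributions of $f_{j-1}$, of $a_jG_j$ and of the later peaks gives
$$\operatorname{mse}(\{\varepsilon_j\}\cup B_r^c)\le\|w_j\|^2\le10a_j/j\qquad(j\ge r).$$
For large $j$ we have $K(\varepsilon_j)\ge0$, so
$$\operatorname{mse}(\{\varepsilon_j\})=K(0)-\frac{K(\varepsilon_j)^2}{K(0)}\ge K(0)-K(\varepsilon_j)=\tfrac12\|1-e_{\varepsilon_j}\|^2\ge a_j.$$
Hence $R_{\varepsilon_j}(B_r^c)\le10/j\to0$ for every $r$. ∎
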